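\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\KA}{\mathfrak{A}}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sll}{\mathfrak{sl}}
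\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Sug}{\mathrm{Sug}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ch}{\operatorname{ch}}

\title{Feigin--Frenkel duality for the exceptional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin--Frenkel duality is known to extend to the series $\sll_{N|M}$ and $\osp_{N|2M}$, whose $\W$-superalgebras are exchanged with hook-type $\W$-algebras by convolution with a kernel vertex superalgebra. We prove that the three remaining basic classical Lie superalgebras also have duals. At all irrational levels, convolution exchanges $\W$-superalgebras of $G(3)$, $F(4)$ and $D(2,1;\alpha)$ with the $\W$-algebra of $G_2$ at a short root vector, the $\W$-algebra of $\symp_6$ at Jordan type $[3,3]$, and the affine vertex algebra of $\sll_2\oplus\sll_2$, respectively. It follows that the affine cosets are isomorphic and that the Kazhdan--Lusztig categories are equivalent, compatibly with intertwining operators.
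\end{abstract}

\maketitle

\section{Introduction}

The duality of Feigin and Frenkel \cite{FF} identifies the principal $\W$-algebra of a simple Lie algebra $\g$ at level $k$ with that of its Langlands dual at the level $\ell$ given by
\[
r^\vee(k+h^\vee)(\ell+{}^Lh^\vee)=1,
\]
where $r^\vee$ is the lacing number. Gaiotto and Rap\v{c}\'ak \cite{GR} predicted what this becomes for a Lie superalgebra $\s$ of type $\sll$ or $\osp$. If $f$ is principal in a suitable factor of the even part of $\s$, then $\W^\ell(\s,f)$ has an affine subalgebra, and its coset should be the affine coset of a hook-type $\W$-algebra.

Creutzig and Linshaw proved this up to $\Z_2$-orbifolds \cite{CL1,CL2}. Together with Nakatsuka and Sato, they then lifted the duality from the cosets to the $\W$-superalgebras themselves \cite{CLNS}. At irrational levels each side is the \emph{convolution} of the other, that is, the relative semi-infinite cohomology of its tensor product with a kernel vertex superalgebra. The existence of some orthosymplectic kernels was assumed there. The braided equivalence behind them has since been established in \cite{CMY}. For a critical level version of the subregular case, see \cite{CDS}.

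These results leave out three of the basic classical Lie superalgebras: $G(3)$, $F(4)$ and $D(2,1;\alpha)$. Geometry suggests that they have duals as well. Braverman, Finkelberg and Travkin \cite{BFT} proposed exceptional cases of Gaiotto's conjecture, which relates quantum supergroups to twisted sheaves on affine Grassmannians; see \cite{TY} for recent work on that conjecture. Finkelberg and Ukraintsev \cite{FU} showed that hyperspherical equivariant slices essentially match the list of basic classical Lie superalgebras. In this matching, $G(3)$ corresponds to a short root vector of $G_2$ and $F(4)$ to the Jordan type $[3,3]$ in $\symp_6$.

For $D(2,1;\alpha)$, a relation to the diagonal coset of $\sll_2$ was found by Feigin and Semikhatov \cite{FS}, and a form of it involving the large $N=4$ algebra was proved in \cite{CFL}. For $G(3)$ and $F(4)$ we know of no earlier duality of vertex algebras. The method of \cite{CL2,CLNS} does not reach them. It realizes both cosets as quotients of a universal $\W_\infty$-algebra generated in weights $2$ and $4$, whereas the exceptional cosets have no generator between weights $2$ and $6$.

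In this paper we prove the duality in all three cases. The dual pairs are listed in Table \ref{tab:pairs}. In each row $\W_-$ is the $\W$-superalgebra of $\s$ at the indicated nilpotent element, and $\W_\pm$ contains an affine subalgebra $V(\bg_\pm)$. The level of $D(2,1;\alpha)$ is recorded by the levels $\ell_1,\ell_2,\ell_3$ of its three copies of $\sll_2$. These can be any nonzero numbers with $\ell_1^{-1}+\ell_2^{-1}+\ell_3^{-1}=0$.

\renewcommand{\arraystretch}{1.3}
\begin{table}[h]
\caption{Exceptional dual pairs}\label{tab:pairs}
\centering\small
\begin{tabular}{|ccc|cc|c|}
\hline
$\s$ & $f$ principal in & $\bg_-$ & $\W_+$ & $\bg_+$ & Levels\\ \hline
$G(3)$ & $G_2$ & $\symp_2$ & $\W^k(G_2,f_{\mathrm{short}})$ & $\symp_2$ & $3(k+4)(\ell+2)=1$\\
$F(4)$ & $\so_7$ & $\osp_{1|2}$ & $\W^k(\symp_6,f_{[3,3]})$ & $\so_3$ & $2(k+4)(\ell+3)=1$\\
$D(2,1;\alpha)$ & $\sll_2\oplus\sll_2$ & $\osp_{1|2}$ & $V^{k_1}(\sll_2)\otimes V^{k_2}(\sll_2)$ & $\so_3$ & $(k_i+2)\ell_i=1$\\ \hline
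\end{tabular}
\end{table}
\renewcommand{\arraystretch}{1}

Let $\HH^\pm=H^{\frac\infty2+0}_{\mathrm{rel}}(\bg_\pm,\,?\otimes\KA^{\pm})$ denote convolution with the rank one kernels $\KA^\pm$ of \cite{CLNS}.

\begin{maintheorem}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $(\W_+,\W_-)$ be a pair in Table \ref{tab:pairs}, with $\ell\notin\Q$ in the first two rows and $\ell_3\notin\Q$ in the third. Then there are isomorphisms of vertex superalgebras
\[
\W_-\simeq\HH^+(\W_+),\qquad \W_+\simeq\HH^-(\W_-).
\]
In particular $\Com(V(\bg_+),\W_+)\simeq\Com(V(\bg_-),\W_-)$. The functors $\HH^\pm$ are mutually inverse equivalences between the Kazhdan--Lusztig categories of $\W_+$ and $\W_-$, and they induce isomorphisms on all spaces of intertwining operators.
\end{maintheorem}

With this, Feigin--Frenkel duality is available for every family of basic classical Lie superalgebras. The constants $3$ and $2$ in the table are the lacing numbers of $G_2$ and $\so_7$.

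The proof follows the original idea of \cite{FF}, used in \cite{CGN} for an abelian affine subalgebra: one exchanges a Virasoro screening operator with its dual. The new step is to carry a screening operator through a non-abelian convolution. We embed $\W_+$ in an algebra $\cA_+$ of currents and free fields, as the kernel of one screening operator. We embed $\W_-$ in the $\W$-superalgebra $\cA_-$ of a Levi subalgebra of type $\osp_{3|2}$ or $D(2,1;\alpha)$, where it is killed by a dual Virasoro screening operator. We then show that $\HH^+(\cA_+)\simeq\cA_-$, and that the convolved screening operator factors through the Virasoro one. This gives an inclusion $\W_-\subset\HH^+(\W_+)$, which is an equality by characters.

Like \cite{CLNS}, we treat only irrational levels. We do not construct braided tensor structures, and we do not prove the geometric conjectures of \cite{BFT}.

\section{Kernel vertex superalgebras and convolution}\label{sec:conv}

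\subsection{Kernel vertex superalgebras}
We use two pairs $(\bg_+,\bg_-)$:
\[
\text{type C: } (\symp_2,\symp_2),\qquad \text{type B: } (\so_3,\osp_{1|2}).
\]
Each of these algebras has even part $\sll_2$, and we normalize the invariant form so that the roots of $\sll_2$ have norm $2$. (For $\so_3$ this doubles the level used in \cite{CLNS}.) The \emph{shifted level} is $\Psi=k+h^\vee$, where $h^\vee=\frac32$ for $\osp_{1|2}$ and $h^\vee=2$ otherwise. We write $V(\bg;\Psi)$ for the universal affine vertex superalgebra at shifted level $\Psi$.

For $r\ge0$, let $L_r$ be the simple $\bg_\pm$-module of dimension $r+1$ in type C and $2r+1$ in type B. It is self-dual. Let $\V_r^\Psi(\bg_\pm)$ be the induced Weyl module. For $\Psi\notin\Q$, Weyl modules are simple and the Kazhdan--Lusztig category is semisimple.

Fix irrational numbers $\Psi_\pm$ such that
\begin{equation}\label{eq:Psi}
\frac1{\Psi_-}-\frac1{\Psi_+}=2\quad\text{(type C)},\qquad
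\frac1{2\Psi_-}-\frac2{\Psi_+}=1\quad\text{(type B)}.
\end{equation}
The lowest conformal weight of $\V_r^{\Psi_-}(\bg_-)$ then exceeds that of $\V_r^{\Psi_+}(\bg_+)$ by
\[
\Delta_r=\tfrac12r(r+2)\quad\text{(type C)},\qquad \Delta_r=\tfrac12r(r+1)\quad\text{(type B)}.
\]

\begin{theorem}[{\cite{CG,M}; see \cite[Theorem 2.2, Remark 2.3]{CLNS}}]
With suitable parities on the summands,
\[
\KA^\pm=\bigoplus_{r\ge0}\V_r^{-\Psi_\pm}(\bg_\pm)\otimes\V_r^{\Psi_\mp}(\bg_\mp)
\]
is a simple vertex superalgebra extending its summand $r=0$. The lowest weight space of the summand $r=1$ is odd in type C, and is $\C^3\otimes\C^{1|2}$ in type B.
\end{theorem}

\subsection{Convolution}
Let $\KL_\pm$ be the category of modules $M=\bigoplus_rM_r\otimes\V^{\Psi_\pm}_r(\bg_\pm)$, where the multiplicity spaces $M_r$ are arbitrary superspaces. If $V\in\KL_\pm$ is a vertex superalgebra containing $V(\bg_\pm;\Psi_\pm)$, we write $\KL(V)$ for the category of $V$-modules that lie in $\KL_\pm$.

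By \cite{FGZ} and \cite[Theorem 3.3]{CLNS}, the relative semi-infinite cohomology of $\V_r^{\Psi}\otimes\V_{r'}^{-\Psi}$ vanishes for $r\ne r'$. For $r=r'$ it is the line $(L_r\otimes L_r)^{\bg_\pm}$, in degree zero. Hence
\begin{equation}\label{eq:conv}
\HH^\pm(M):=H^{\frac\infty2+0}_{\mathrm{rel}}(\bg_\pm,M\otimes\KA^\pm)\simeq\bigoplus_rM_r\otimes\V^{\Psi_\mp}_r(\bg_\mp),
\end{equation}
up to the parity of the summands. So $\HH^\pm$ is exact. It takes vertex superalgebras, modules and intertwining operators to objects of the same kind, and it leaves the affine coset $V_0$ unchanged.

Suppose that $V$ has a conformal vector $L$ for which the currents are primary. Then $\HH^\pm(V)$ has the conformal vector $L-L^\Sug_{\bg_\pm}+L^\Sug_{\bg_\mp}$, and $\HH^\pm$ shifts the weights of the $r$-th summand by $\pm\Delta_r$.

Put $M^\tp=\bigoplus_rM_r\otimes L_r$, a direct summand of $M$. For an intertwining operator $\cY$, let $\cY^\tp$ be obtained by restricting both arguments to the top spaces and projecting the result to the top space. For $\KA^\pm$ we take the top space with respect to both affine algebras.

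\begin{lemma}\label{lem:top}
\textup{(1)} An intertwining operator $\cY$ is determined by $\cY^\tp$.

\textup{(2)} We have $(\HH^\pm M)^\tp=(M^\tp\otimes\KA^{\pm,\tp})^{\bg_\pm}$, and $(\HH^\pm\cY)^\tp$ is the restriction of $\cY^\tp\otimes Y_{\KA^\pm}^\tp$ to the invariants.

\textup{(3)} The component of $Y^\tp_{\KA^\pm}$ from two copies of the $r$-th summand to the $0$-th summand is a non-degenerate pairing.
\end{lemma}

\begin{proof}
(1) Weyl modules and their contragredients are generated by their top spaces. So the affine commutator and iterate formulas reduce every matrix coefficient of $\cY$ to those of $\cY^\tp$, as in \cite{FZ}.

(2) Grade the relative complex by depth, that is, by the sum of the ghost weight and the levels above the top in the two Weyl modules being paired. The differential preserves depth, and the cohomology is the part of depth zero. The class of a cocycle is therefore its component of depth zero. Both claims follow.

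(3) By simplicity, the ideal generated by the $r$-th summand contains the vacuum. So the product of this summand with itself has a nonzero component in the $0$-th summand. By (1) the pairing of the top spaces is nonzero, and it is non-degenerate because these spaces are irreducible. (For $r=1$ this is \cite[Lemma 2.4]{CLNS}.)
\end{proof}

The next proposition is a concrete form of two known principles: kernels encode braided equivalences \cite{CKM}, and chiral differential operators are a unit for convolution \cite{AG}.

\begin{proposition}\label{prop:inverse}
There are natural isomorphisms $\HH^\mp\HH^\pm(M)\simeq M$ which are compatible with all vertex operators and intertwining operators.
\end{proposition}

\begin{proof}
Let $\bg=\bg_\pm$, and let $G$ be the corresponding group $SL_2$, $SO_3$ or supergroup $SOSp(1|2)$. The vertex superalgebra $\HH^\mp(\KA^\pm)$ is $\bigoplus_r\V_r^{-\Psi_\pm}\otimes\V_r^{\Psi_\pm}$. All its top spaces have weight zero. Its weight zero part $B=\bigoplus_rL_r\otimes L_r$ is thus a supercommutative algebra with an action of $G\times G$. By Lemma \ref{lem:top}(2), $(\HH^\mp\HH^\pm M)^\tp=(M^\tp\otimes B)^G$, and $(\HH^\mp\HH^\pm\cY)^\tp$ is $\cY^\tp$ tensored with the product of $B$.

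We claim that $B\simeq\C[G]$ as $G\times G$-algebras. Since $B$ has countable dimension, there is an algebra homomorphism $B\to\C$. Composing it with the coaction of the first copy of $G$ gives a $G$-equivariant algebra map $\iota\colon B\to\C[G]$.

Lemma \ref{lem:top}(3) and complete reducibility show that the product of $B$, followed by the projection to $B^G=\C$, is a non-degenerate pairing. So every nonzero $G$-stable ideal contains $1$, and $\iota$ is injective. By the Peter--Weyl theorem both sides contain $L_r$ with multiplicity $\dim L_r$, so $\iota$ is bijective. The second copy of $\bg$ now acts on $\C[G]$ by invariant derivations, hence through a nonzero endomorphism of $\bg$. This is an automorphism, and all automorphisms of $\bg$ are inner. After composing $\iota$ with a translation we obtain the claim.

Evaluation at the identity gives isomorphisms $(E\otimes\C[G])^G\simeq E$ that are natural in the $G$-module $E$ and compatible with tensor products. They induce $\HH^\mp\HH^\pm(M)\simeq M$ and match the top components of intertwining operators. Lemma \ref{lem:top}(1) finishes the proof.
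\end{proof}

\begin{corollary}\label{cor:inverse}
Let $V\in\KL_\pm$ be a vertex superalgebra containing $V(\bg_\pm;\Psi_\pm)$.

\textup{(1)} The functor $\HH^\pm\colon\KL(V)\to\KL(\HH^\pm V)$ is an equivalence, and it is bijective on spaces of intertwining operators.

\textup{(2)} If $V$ is generated by its affine subalgebra and a subspace $U\otimes L_r$ with $U\subset V_r$, then so is $\HH^\pm(V)$.
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), Proposition \ref{prop:inverse} shows that $\HH^\pm$ is a bijection on subalgebras containing the affine subalgebra. By \eqref{eq:conv} it preserves their multiplicity spaces.
\end{proof}

\subsection{Characters}
Characters are taken with respect to the conformal weight and the Cartan subalgebra of $\bg_\pm$. For a module $E$, let $S(E,y)$ be the character of the supersymmetric algebra on $\bigoplus_{j\ge0}E\,yq^j$. Set
\[
(E_+,E_-,\delta)=(\C^{2|0},\C^{0|2},\tfrac12)\quad\text{(type C)},\qquad (E_+,E_-,\delta)=(\C^{3|0},\C^{1|2},1)\quad\text{(type B)},
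\]
and
\[
\Xi_+(y)=\ch V(\bg_+)\,S(E_+,yq^\delta),\qquad
\Xi_-(y)=\ch V(\bg_-)\,S(E_-,yq^2)\,S(\C,y^2q^2).
\]

\begin{lemma}\label{lem:char}
Let $n\ge0$, and let $P$ be a power series in $q$. If $M\in\KL_\pm$ has character $P\,\Xi_\pm(q^n)$, then $\HH^\pm(M)$ has character $P\,\Xi_\mp(q^n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv}, convolution acts on characters by multiplying the multiplicity of $\V_r$ by $q^{\pm\Delta_r}$. This operation is independent of the level and commutes with multiplication by $P$. So it is enough to check the assertion for one invertible $P$.

For $n\ge1$ we use \cite[Theorem 4.4]{CLNS}. It states in particular that $\HH^+$ takes $\W^k_{X^+}(n,1)$ to $\W^\ell_{Y^-}(n,1)$ for $(X,Y)=(C,C)$ and $(B,O)$. These algebras have characters $P_n\Xi_+(q^n)$ and $P_n\Xi_-(q^n)$, where $P_n=\prod_{i=1}^nS(\C,q^{2i})$.

The multiplicity of $\V_r$ in $\Xi_\pm(y)$ is a power series in $y$ and $q^{1/2}$. Such a series is zero if it vanishes at $y=q^n$ for all $n\ge1$. So the identity holds for an indeterminate $y$, and we may put $y=1$.
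\end{proof}

\section{Miura maps and screening operators}

\subsection{Miura maps}
Let $\s$ be a basic classical Lie superalgebra or a Levi subalgebra of one. Let $(e,2x,f)$ be an even $\sll_2$-triple, let $\s=\bigoplus_j\s_j$ be the grading by $\ad x$, and put $\n=\s_{>0}$. For a level $\kappa$, regarded as an invariant form, the \emph{shifted form} $\tau$ is $\kappa$ plus half of the Killing form. We write $V(\s;\tau)$ and $\W(\s,f;\tau)$ for the affine vertex superalgebra and the $\W$-superalgebra, and we assume that $\tau$ is non-degenerate.

We recall the following from \cite[\S\S2, 4]{KW1}. The BRST complex of \cite{KRW} is quasi-isomorphic to a subcomplex $C$ in non-negative degrees, with finite-dimensional weight spaces. The subcomplex is freely generated by currents $\hat a$ for $a\in\s_{\le0}$, neutral fields $\Phi_a$ for $a\in\s_{1/2}$, and ghosts $\varphi^\beta$ dual to a basis $\{u_\beta\}$ of $\n$. Its differential is
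\begin{equation}\label{eq:d}
d=d_{\mathrm{st}}+\Bigl(\sum_{u_\beta\in\s_{1/2}}\varphi^\beta\Phi_{u_\beta}\Bigr)_{(0)}+\Bigl(\sum_{u_\beta\in\s_1}(f|u_\beta)\varphi^\beta\Bigr)_{(0)},
\end{equation}
where $d_{\mathrm{st}}$ is the standard semi-infinite differential of $\n$. The level enters only through the form
\begin{equation}\label{eq:level}
\kappa(a,b)+\str_\n(p_\n\ad a\;p_\n\ad b),
\end{equation}
where $p_\n$ is the projection to $\n$. This form gives the central term of $[\hat a_\lambda\hat b]$ and, for $b=u_\beta$, the coefficient of $\partial\varphi^\beta$ in $d\hat a$.

The algebra $\W(\s,f;\tau)=H^0(C)$ is freely generated by fields $W_v=\hat v+\cdots$ of weight $j+1$, where $v$ runs over a basis of $\s^f\cap\s_{-j}$. Setting $\hat a=0$ for $a\in\s_{<0}$ defines the Miura map
\[
\W(\s,f;\tau)\to V(\s_0;\tau)\otimes F(\s_{1/2}),
\]
where $F(\s_{1/2})$ is generated by the $\Phi_a$. It is injective at every level \cite{N}.

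If the grading is integral, the Miura map sends the conformal vector to
\begin{equation}\label{eq:L}
L^\Sug_{\s_0}+\partial(\hat x-\hat\eta),\qquad \tau(\eta,a)=\tfrac12\str_\n\ad a\quad(a\in\s_0);
\end{equation}
see \cite[Corollary 3.1]{KW2}. Suppose moreover that $\s=\s_{-1}\oplus\s_0\oplus\s_1$ and $\s_0=\C x\oplus\m$, with $\m$ simple or zero. Consider a vector that is a vacuum for $\m$ and a Fock highest weight vector with $\hat x_{(0)}=p$. By \eqref{eq:L} its conformal weight is
\begin{equation}\label{eq:h}
\frac{p\,(p+\sdim\s_1)}{2\tau(x,x)}-p.
\end{equation}

The following lemma is a simple case of Genra's parabolic induction \cite{G2}, which is stated there for Lie algebras.

\begin{lemma}\label{lem:Levi}
Assume that the grading is integral. Let $z$ be an element of the Cartan subalgebra that is central in $\s_0$ and has real eigenvalues. Suppose that the sum $\mathfrak u$ of its positive eigenspaces lies in $\n$. Let $f_z$ be the component of $f$ in the centralizer $\s^z$. Then the Miura map of $\W(\s,f;\tau)$ factors through that of $\W(\s^z,f_z;\tau)$.
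\end{lemma}

\begin{proof}
The negative eigenspaces of $z$ lie in $\s_{<0}$, so all generators of $C$ have non-positive $z$-weight. Products in $C$ are homogeneous, and $d$ does not raise the $z$-weight. Hence the part of negative weight is a $d$-stable ideal. The quotient is generated by the fields attached to $\s^z$, and only $f_z$ contributes to its differential.

For $a,b\in\s^z$, the supertrace in \eqref{eq:level} is the sum of the supertraces over $\n\cap\s^z$ and over $\mathfrak u$. The latter is half the difference of the Killing forms of $\s$ and $\s^z$. So the quotient is the complex for $(\s^z,f_z)$ with the same shifted form.
\end{proof}

\subsection{Screening operators}
Let $\cA$ be a conformal vertex superalgebra, $M$ an $\cA$-module and $v\in M$. The \emph{screening operator} $S_v\colon\cA\to M$ is the mode $v_{(0)}$ in the square-zero extension $\cA\ltimes M$. For even $a$,
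\[
S_v(a)=\sum_{j\ge0}\frac{(-1)^{j+1}}{j!}\,L_{-1}^j\,a_{(j)}v .
\]
It is a derivation, so its kernel is a subalgebra. If $\phi\colon M\to M'$ is an even module map, then $S_{\phi(v)}=\phi\circ S_v$.

\begin{lemma}\label{lem:convS}
Let $\cA\in\KL_+$ and $M\in\KL(\cA)$, and suppose that $\bg_+[t]v=0$. Let $[v]\in\HH^+(M)$ be the class of $v\otimes1$. Then $\HH^+(\Ker S_v)=\Ker S_{[v]}$.
\end{lemma}

\begin{proof}
The map $S_v$ is a morphism in $\KL_+$. We have $\HH^+(\cA\ltimes M)=\HH^+(\cA)\ltimes\HH^+(M)$ and $(v\otimes1)_{(0)}=v_{(0)}\otimes1$. Thus $\HH^+(S_v)=S_{[v]}$, and $\HH^+$ is exact.
\end{proof}

Now let $\g$ be a simple Lie algebra and $\tau=\psi(\cdot|\cdot)$, where long roots have norm $2$. Suppose that exactly one simple root has nonzero degree, and let $z$ be its fundamental coweight. Let $\n_1$ be the eigenspace of $z$ with eigenvalue $1$. It is $\g_{1/2}$ or $\g_1$. Put
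\[
\cA=V(\g_0;\tau)\otimes F(\g_{1/2}),\qquad M=\V(\n_1^*)\otimes F(\g_{1/2}),
\]
where $\V(\n_1^*)$ is the Weyl module whose top space is spanned by the $\varphi^\beta$ with $u_\beta\in\n_1$. Let $v\in M$ be $\sum\varphi^\beta\Phi_{u_\beta}$ if $\n_1=\g_{1/2}$, and $\sum(f|u_\beta)\varphi^\beta$ if $\n_1=\g_1$.

\begin{proposition}\label{prop:kernel}
For every $\psi\notin\Q$, the Miura map identifies $\W(\g,f;\tau)$ with $\Ker S_v\subset\cA$.
\end{proposition}

For generic $\psi$ this is a theorem of Genra \cite{G1}. We reach all irrational $\psi$ by an affine version of Kostant's Casimir argument.

\begin{proof}
Write $C=C'\otimes F(\g_{1/2})$, where $C'$ is generated by the currents and ghosts. We first compute $H=H(C',d_{\mathrm{st}})$. This is the semi-infinite cohomology of $\n$ with coefficients in $V(\g;\tau)$. Its conformal vector $L$ is the class of the Sugawara vector plus the ghost conformal vector that gives each $\varphi^\beta$ weight zero. The eigenvalues of $L_0$ are non-negative integers, and the weight zero part of $H$ is $H^\bullet(\n,\C)$.

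The part of $H$ of $z$-weight zero is $V(\g_0;\tau)$, and $L$ is a conformal vector of it. Hence $L=L^\Sug_{\g_0}+c\,\partial\hat z$ for some $c\in\C$. Since $\psi$ is irrational, $H$ is a direct sum of Weyl modules over $V(\g_0;\tau)$. On the top space of a summand with highest weight $\mu$ we have
\[
L_0=\frac{(\mu|\mu+2\rho_{\g_0})}{2\psi}-c\,\mu(z).
\]
The classes in $H^1(\n,\C)=\n_1^*$ have $L_0=0$ and $\mu(z)=-1$, so $c\in\psi^{-1}\Q$. On every top space we therefore have $L_0\in\psi^{-1}\Q\cap\Z=\{0\}$. It follows that $H^0=V(\g_0;\tau)$ and $H^1=\V(\n_1^*)$.

Filter $C$ by minus the $z$-weight of the factor $C'$. The filtration is finite in each conformal weight. By \eqref{eq:d}, the first page of the spectral sequence is $H\otimes F(\g_{1/2})$ with differential $v_{(0)}$. In cohomological degree $0$ this page is $\cA$, in filtration degree $0$. In cohomological degree $1$ it is $M$, in filtration degree $1$. So no later differential leaves degree $0$, and the edge map identifies $H^0(C)$ with $\Ker S_v$. The edge map is the Miura map.
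\end{proof}

\section{Duality in exceptional $\W$-superalgebras}

\subsection{The exceptional $\W$-superalgebras}\label{sec:data}
The even part of $\s=G(3)$ or $F(4)$ is $\mathfrak a\oplus\symp_2$, with $\mathfrak a=G_2$ or $\so_7$. The odd part is $\C^7\otimes\C^2$ or $\C^8\otimes\C^2$. We normalize the form so that the long roots of $\mathfrak a$ have norm $2$. On $\symp_2$ it is then $-\frac34$ or $-\frac23$ times the normalized form, and $h^\vee=2$ or $3$. Put
\[
\psi_-=\ell+h^\vee,\qquad\psi_+=k+4 ,
\]
so that the relation in Table \ref{tab:pairs} reads $\psi_+\psi_-=\frac13$ or $\frac12$. The case $G(3)$ is of type C. The cases $F(4)$ and $D(2,1;\alpha)$ are of type B.

Under the principal $\sll_2$ of $\mathfrak a$, the module $\C^7$ is irreducible and $\C^8=\C^7\oplus\C$. So $\W_-$ is freely generated by the currents of $\bg_-$, two even fields of weights $2$ and $6$, and a copy of $E_-$ in weight $4$. The algebra $\W_+$ is freely generated by the currents of $\bg_+$, a field of weight $2$, and a copy of $E_+$ in weight $\frac52$ or $3$. Thus for $G(3)$ and $F(4)$,
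\begin{equation}\label{eq:chW}
\ch\W_\pm=S(\C,q^2)\,\Xi_\pm(q^2).
\end{equation}

\subsection{Duality}

\begin{theorem}\label{thm:main}
Let $(\W_+,\W_-)$ be a pair in Table \ref{tab:pairs}, with $\ell\notin\Q$ or $\ell_3\notin\Q$ respectively. Then the shifted levels $\Psi_\pm$ of the affine subalgebras satisfy \eqref{eq:Psi}, and there are isomorphisms $\W_\mp\simeq\HH^\pm(\W_\pm)$ that preserve the affine subalgebras and the gradings.
\end{theorem}

We prove this for $D(2,1;\alpha)$ in \S\ref{sec:short}, and for $G(3)$ and $F(4)$ in \S\ref{sec:proof}. By \eqref{eq:conv} and Corollary \ref{cor:inverse}, it implies the rest of the Main Theorem.

\begin{corollary}\label{cor:main}
Under the same assumptions, the affine cosets of $\W_+$ and $\W_-$ are isomorphic. For each $r$, the multiplicity spaces of $\V_r$ in $\W_+$ and $\W_-$ are isomorphic modules over this coset, up to parity. The functors $\HH^\pm$ are mutually inverse equivalences between $\KL(\W_+)$ and $\KL(\W_-)$, and they are bijective on spaces of intertwining operators.
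\end{corollary}

\begin{remark}\textup{
As a check, the central charge formula of \cite{KRW} gives the same value for the two cosets. With $\psi=\psi_+$, it is
\[
60-18\psi-\frac{56}{\psi}+\frac{12}{2\psi-1}\quad\text{for }G(3),\qquad
124-48\psi-\frac{84}{\psi}+\frac{6}{3\psi-2}\quad\text{for }F(4).
\]}
\end{remark}

\subsection{The cases $\osp_{3|2}$ and $D(2,1;\alpha)$}\label{sec:short}
In type C, let $\lf=\osp_{3|2}$ with $f$ principal in $\so_3$. In type B, let $\lf=D(2,1;\alpha)$ with $f$ principal in the first two copies of $\sll_2$. In both cases
\[
\lf=\lf_{-1}\oplus\lf_0\oplus\lf_1,\qquad \lf_0=\C x\oplus\m,\qquad \lf_{-1}=\C f\oplus E_-,
\]
where $\m=\osp_{1|2}$ or $\sll_{2|1}$. The last decomposition is one of modules over $\bg_-\subset\m$, the centralizer of the $\sll_2$-triple.

Suppose that $\tau$ restricts to $\ell_3\notin\Q$ times the normalized form on $\symp_2\subset\bg_-$. The Killing form of $D(2,1;\alpha)$ vanishes, so this agrees with our earlier notation. Write $\W(\lf)=\W(\lf,f;\tau)$. It has character $\Xi_-(1)$. The dual Coxeter number of $\m$ is $\frac32$ or $1$, so $\Psi_-=\ell_3+\frac12$ in both cases. By \eqref{eq:Psi},
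\[
\Psi_+=-\frac1{4\ell_3}-\frac12\quad\text{(type C)},\qquad \Psi_+=-\frac1{\ell_3}-2\quad\text{(type B)}.
\]

Let $\mathcal S$ be the rank one $\beta\gamma$-system with generators of weight $\frac12$. It carries $\symp_2$-currents of level $-\frac12$. Put
\[
\cB=V\bigl(\sll_2;-\tfrac1{4\ell_3}\bigr)\otimes\mathcal S\quad\text{(type C)},\qquad
\cB=V\bigl(\sll_2;\tfrac1{\ell_1}\bigr)\otimes V\bigl(\sll_2;\tfrac1{\ell_2}\bigr)\quad\text{(type B)}.
\]
In both cases the diagonal currents generate $V(\bg_+;\Psi_+)$.

\begin{proposition}\label{prop:base}
We have $\HH^-(\W(\lf))\simeq\cB$ and $\HH^+(\cB)\simeq\W(\lf)$ as conformal vertex superalgebras, compatibly with the affine subalgebras.
\end{proposition}

In type B this is Theorem \ref{thm:main} for $D(2,1;\alpha)$. In type C it is the case $(n,m)=(0,1)$ of \cite[Theorem 4.4]{CLNS}, and the argument below covers it as well. Choose the generators $W_v$, $v\in E_-$, so that they span a copy of $E_-$ in the top space.

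\begin{lemma}\label{lem:gen}
The algebra $\W(\lf)$ is generated by the currents and the fields $W_v$, $v\in E_-$.
\end{lemma}

\begin{proof}
Let $\W'$ be the subalgebra that they generate, and let $L'=L-L^\Sug_{\bg_-}$. We must show that $L'\in\W'$.

Since $dW_v=0$, the symbol of $W_v$ is a function $(v|X_1)+Q(X_0)$ of $f+X_0+X_1\in f+\lf_0+\lf_1$ that is invariant under $\exp\ad\lf_1$. Here $Q$ is quadratic. Differentiating along $e$ gives $\partial_{2x}Q=([e,v]|\cdot)$. The terms $\hat x\hat x$ and $\partial\hat x$ are $\bg_-$-invariant, so they cannot occur in $W_v$. Hence the Miura image of $W_v$ is
\[
c:\!\hat x\,\widehat{[e,v]}\!:+\;w_v,\qquad c\neq0,\quad w_v\in V(\m;\tau).
\]

The odd part of $[e,E_-]$ is an $\symp_2$-doublet on which the form is non-degenerate. By invariance of the form, there are odd $v,v'\in E_-$ with $\xi=[[e,v],[e,v']]\ne0$. The Miura image of $(W_v)_{(0)}W_{v'}$ then contains the term $c^2:\!\hat x\hat x\hat\xi\!:$.

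The weight $3$ space of $\W(\lf)$ is spanned by elements of the affine subalgebra, the fields $b_{(-1)}W_u$ and $\partial W_u$, and the fields $b_{(-1)}L'$ and $\partial L'$, where $b\in\bg_-$ and $u\in E_-$. Only the last two kinds are quadratic in $\hat x$. So $\W'$ contains an element $b_{(-1)}L'+c'\partial L'$ with $b\ne0$. Applying $b'_{(1)}$ with $(b'|b)\neq0$ gives a nonzero multiple of $L'$, because the level is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
By Proposition \ref{prop:inverse} it suffices to identify $\cB'=\HH^-(\W(\lf))$. By Lemma \ref{lem:char} its character is $\Xi_+(1)$. By Lemma \ref{lem:gen} and Corollary \ref{cor:inverse}(2), it is generated by the currents and an even copy of $E_+$ in weight $2-\Delta_1=\delta$. These generators have weight at most $1$, so they close linearly under the $\lambda$-bracket. Thus $\cB'$ is a quotient of the corresponding universal enveloping vertex algebra. That algebra also has character $\Xi_+(1)$, so it equals $\cB'$.

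In type C, the $\lambda$-bracket on $E_+$ is a multiple of the symplectic form. If this multiple were zero, $\cB'$ would be graded by the number of factors from $E_+$. The degree zero part of its conformal vector would be the Sugawara vector, and it would have to give $E_+$ weight $\frac12$. But the Sugawara weight $3/(4\Psi_+)$ is irrational. So $E_+$ generates $\m'\simeq\mathcal S$, and $\cB'$ is the tensor product of $\m'$ with an affine vertex algebra of shifted level $\Psi_++\frac12$. That is, $\cB'\simeq\cB$. The generators are primary for both conformal vectors, so the difference of these vectors is central and hence zero.

In type B, $\cB'$ is the universal affine vertex algebra of a Lie algebra that contains $\bg_+$ and is a sum of two adjoint modules. Such a Lie algebra is $\sll_2\otimes R$, with $R=\C\oplus\C$ or $R=\C[\epsilon]/(\epsilon^2)$. It is perfect, so the currents $J$ are primary. The conformal vector $L$ is then an invariant quadratic expression in the currents, and the equation $J_{(1)}L=J$ says that it is the Sugawara vector. Its central charge is $6$ if $R=\C[\epsilon]/(\epsilon^2)$. If $R=\C\oplus\C$ and the shifted levels are $\Psi_1,\Psi_2$, it is $6-6/\Psi_1-6/\Psi_2$.

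On the other hand, \eqref{eq:L} shows that $\W(\lf)$ has central charge $1-6(\ell_1+\ell_2)$. By \eqref{eq:Psi}, convolution adds
\[
\Bigl(3-\frac6{\Psi_+}\Bigr)-\Bigl(1-\frac3{2\Psi_-}\Bigr)=5 .
\]
So $\cB'$ has central charge $6-6(\ell_1+\ell_2)$. This differs from $6$, because $\ell_1^{-1}+\ell_2^{-1}=-\ell_3^{-1}\neq0$. Hence $R=\C\oplus\C$, and
\[
\Psi_1^{-1}+\Psi_2^{-1}=\ell_1+\ell_2,\qquad \Psi_1+\Psi_2=\Psi_++2=\ell_1^{-1}+\ell_2^{-1}.
\]
These equations give $\{\Psi_1,\Psi_2\}=\{\ell_1^{-1},\ell_2^{-1}\}$, so $\cB'\simeq\cB$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $G(3)$ and $F(4)$}\label{sec:proof}
By Proposition \ref{prop:inverse} it suffices to prove that $\W_-\simeq\HH^+(\W_+)$. Whenever two values are given below, the first is for $G(3)$ and the second for $F(4)$.

\smallskip
\noindent\emph{Step 1: the superalgebra side.}
Let $\alpha$ be the simple root of $\mathfrak a$ that is not orthogonal to the highest root. It is long. We use two elements $z,z'$ of the Cartan subalgebra of $\mathfrak a$.
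\begin{itemize}
\item For $G_2$, let $\alpha'$ be the short simple root, and let $z,z'$ be the fundamental coweights of $\alpha,\alpha'$. The weights of $\C^7$ are $0$, $\pm\alpha'$, $\pm(\alpha'+\alpha)$ and $\pm(2\alpha'+\alpha)$.
\item For $\so_7$ we have $x=(3,2,1)$ and $\alpha=\epsilon_2-\epsilon_3$. Let $z=(1,1,0)$ and $z'=(2,1,1)$. The weights of $\C^8$ are $\frac12(\pm1,\pm1,\pm1)$.
\end{itemize}
From these lists one reads off that $z$ and $z'$ satisfy the hypotheses of Lemma \ref{lem:Levi}, and that
\[
\s^z=\lf\oplus\C z,\qquad \s_0=\C x'\oplus\C z\oplus\m,\qquad \s^{z'}=\sll_2^\alpha\oplus\mathfrak c .
\]
Here $\lf=\osp_{3|2}$ or $D(2,1;\alpha)$, with $f_z$ and $\m$ as in \S\ref{sec:short}, and $x'$ is the component of $x$ in $\lf$. The algebra $\sll_2^\alpha$ is the root subalgebra of $\alpha$, and $\mathfrak c\supset\m$ is the orthogonal complement of $\alpha^\vee$ in $\s_0$.

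In both cases $(x|x)=14$, $(x|z)=5$, $(z|z)=2$ and $\alpha(x)=\alpha(z)=1$. Hence $x'=x-\frac52z$ and
\begin{equation}\label{eq:xprime}
(x'|x')=\tfrac32,\qquad\alpha(x')=-\tfrac32 .
\end{equation}
Restricting $\tau=\psi_-(\cdot|\cdot)$ to $\lf$ gives
\begin{equation}\label{eq:ells}
\ell_3=-\tfrac34\psi_-\qquad\text{or}\qquad(\ell_1,\ell_2,\ell_3)=(\psi_-,\,2\psi_-,\,-\tfrac23\psi_-).
\end{equation}

Let $\pi_-$ be the Heisenberg algebra generated by $\hat z$. It has level $2\psi_-$. Lemma \ref{lem:Levi} for $z$ and the injectivity of the Miura map give graded embeddings
\[
\W_-\subset\cA_-:=\W(\lf)\otimes\pi_-\subset V(\s_0;\tau).
\]
The algebras $\W_-$ and $\W(\lf)$ have the same $\bg_-$-currents.

Let $v_-$ be the highest weight vector of the $V(\s_0;\tau)$-module that is the vacuum module for $\m$ and the Fock module of weight $\psi_-\alpha$ for the center of $\s_0$. Lemma \ref{lem:Levi} for $z'$ shows that $\W_-$ also lies in $\mathrm{Vir}\otimes V(\mathfrak c;\tau)$, where $\mathrm{Vir}$ is the Virasoro algebra of $\sll_2^\alpha$. The vector $v_-$ is a vacuum for $\mathfrak c$. By \eqref{eq:h} with $p=\psi_-$, it is a primary vector of weight $1$ for $\mathrm{Vir}$. So $S_{v_-}$ kills both tensor factors, and
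\begin{equation}\label{eq:minus}
\W_-\subset\Ker\bigl(S_{v_-}\colon\cA_-\to M_-\bigr),\qquad M_-:=\cA_-\cdot v_- .
\end{equation}

The lowest weight space of $M_-$ is $\C v_-$. On it, $\bg_-$ acts trivially and $\hat z_{(0)}=\psi_-$. We have $\sdim\lf_1=-1$ or $0$. So \eqref{eq:h} and \eqref{eq:xprime} show that the conformal weight of $v_-$ for $\W(\lf)$ is
\begin{equation}\label{eq:hminus}
\tfrac94\psi_-+\tfrac12\qquad\text{or}\qquad\tfrac94\psi_- .
\end{equation}

\smallskip
\noindent\emph{Step 2: the Lie algebra side.}
For $(G_2,f_{\mathrm{short}})$, only the short simple root has nonzero degree, namely $\frac12$. Its fundamental coweight $z_+$ has norm $6$. The algebra $\g_0$ is the sum of $\C z_+$ and a long root $\sll_2$, and $F(\g_{1/2})=\mathcal S$.

For $(\symp_6,f_{[3,3]})$, only the middle simple root has nonzero degree, namely $1$. Its fundamental coweight $z_+$ has norm $4$. The algebra $\g_0$ is the sum of $\C z_+$, a long root $\sll_2$ and a short root $\sll_2$, and $\g_1=\C^2\otimes\C^2$.

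The target of the Miura map is therefore $\cA_+=\cB_+\otimes\pi_+$, where $\pi_+$ is generated by $\hat z_+$ and
\[
\cB_+=V(\sll_2;\psi_+)\otimes\mathcal S\qquad\text{or}\qquad\cB_+=V(\sll_2;2\psi_+)\otimes V(\sll_2;\psi_+).
\]
The $\bg_+$-currents of $\W_+$ are the diagonal currents of $\cB_+$. By \eqref{eq:ells} and the relation $\psi_+\psi_-=\frac13$ or $\frac12$, the algebra $\cB_+$ is the algebra $\cB$ of \S\ref{sec:short}. In particular \eqref{eq:Psi} holds.

The level of $\pi_+$ is $\psi_+(z_+|z_+)=2/\psi_-$. So $\hat z_+\mapsto-\hat z/\psi_-$ identifies $\pi_+$ with $\pi_-$. Together with Proposition \ref{prop:base} this gives
\begin{equation}\label{eq:ambient}
\HH^+(\cA_+)\simeq\cA_- .
\end{equation}

By Proposition \ref{prop:kernel}, $\W_+$ is the kernel of $S_{v_+}\colon\cA_+\to M_+$. Here $M_+$ is the tensor product of the Fock module with $(\hat z_+)_{(0)}=-1$ and the $\cB$-module
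\[
N=\V(\C^2)\otimes\mathcal S\qquad\text{or}\qquad N=\V(\C^2)\otimes\V(\C^2).
\]
The module $M_+$ is simple and lies in $\KL(\cA_+)$. The vector $v_+$ spans the $\bg_+$-invariants of $\C^2\otimes\mathcal S_{1/2}$ or of $\C^2\otimes\C^2$, and it is killed by $\bg_+[t]$. Its conformal weight for $\cB$ is
\[
\frac3{4\psi_+}+\frac12\qquad\text{or}\qquad\frac3{8\psi_+}+\frac3{4\psi_+}.
\]
This is equal to \eqref{eq:hminus}.

\smallskip
\noindent\emph{Step 3: comparison of the screening operators.}
By Corollary \ref{cor:inverse}(1) and \eqref{eq:ambient}, $\HH^+(M_+)$ is a simple $\cA_-$-module. We claim that its lowest weight space is $\C[v_+]$. The vector $v_+$ spans the lowest weight space of the summand $r=0$ of $N$, and convolution does not move this summand. It lies $\frac12$ or $0$ above the lowest weight of $N$. All other summands are raised by at least $\Delta_1=\frac32$ or $1$. This proves the claim.

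The strong generators of $\cA_-$ are $\hat z$, the $\bg_-$-currents, the conformal vector of $\W(\lf)$, and the fields $W_v$ with $v\in E_-$. We compare their weight-preserving modes on $v_-$ and on $[v_+]$. The currents act by zero on both vectors. So do the $W_v$, because $E_-$ is a nontrivial simple $\bg_-$-module. The mode $\hat z_{(0)}$ acts on both by $\psi_-$. The conformal weights agree by Step 2.

Thus $\C v_-$ and $\C[v_+]$ are isomorphic modules over the Zhu algebra of $\cA_-$. After a change of parity if necessary, $\HH^+(M_+)$ is the simple quotient of $M_-$, and the quotient map sends $v_-$ to $[v_+]$. Hence $\Ker S_{v_-}\subset\Ker S_{[v_+]}$. With \eqref{eq:minus} and Lemma \ref{lem:convS}, we obtain inclusions of graded subalgebras of $\cA_-$:
\[
\W_-\subset\Ker S_{v_-}\subset\Ker S_{[v_+]}=\HH^+(\Ker S_{v_+})=\HH^+(\W_+).
\]
By \eqref{eq:chW} and Lemma \ref{lem:char} with $n=2$, the two ends have the same character. Therefore $\W_-=\HH^+(\W_+)$. \qed

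\end{document}
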